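# Non-universality and Saturation of Exponents in a Shell Model of Time-correlated Scalar Advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse, without any closure hypothesis, the shell model of a passive scalar advected by Ornstein–Uhlenbeck velocities. For short correlation times we compute the first correction to every even exponent. At fourth order it is a negative multiple of a nonzero square, so time correlation strictly increases intermittency for every shell ratio and every rough velocity. As the correlation time tends to infinity, all even exponents fall below one bound that is independent of the order. The white noise exponents are unbounded.

## I. Introduction

A scalar carried by a flow obeys $\partial_t\theta+{\bf v}\cdot\nabla\theta=\kappa\nabla^2\theta+f$. For small $\kappa$, the moments of its increments are expected to be power laws with exponents $H(p)$. For Kraichnan's white-in-time velocity [1], these exponents come from zero modes of closed equations [2]. A finite correlation time destroys the closure. Formal expansions predict that the exponents then depend on that time [3,4], and simulations of scalar turbulence indicate that they saturate at high order [5]. For time-independent random flows with small Hurst exponent, anomalous scaling was recently proved in [6].

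White noise shell models were introduced in [7,8]. They have been studied through fusion rules [9], instantons [10] and hidden scale symmetry [11], and a variant with a mean velocity has been treated perturbatively [12].

Andersen and Muratore-Ginanneschi [13] gave the velocity of [8] a correlation time equal to $\epsilon$ turn-over times. From a closure Ansatz, a formal expansion in $\epsilon$ and simulations, they concluded that the correlation enhances intermittency. They left open what happens for $\epsilon\gg1$. We know of no earlier proof that the exponents of their model depend on $\epsilon$.

Here we prove this at both ends of the range of $\epsilon$. Section II states the results. Section III derives closed equations for the moments conditioned on the velocity, and Section IV constructs the white noise zero modes. Section V shows that a short correlation acts as a *negative* white noise coupling between second neighbours. Section VI proves saturation for long correlation times. The longer estimates and computations are in the appendices.

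## II. The model

Let $k_m=k_0\lambda^m$ with $\lambda>1$, and let $\xi<2$. The equations of [13] are

$$\Big[\frac d{dt}+\kappa k_m^2\Big]\theta_m=i\,[k_{m+1}\theta_{m+1}^*u_m^*-k_m\theta_{m-1}^*u_{m-1}^*]+\delta_{1m}f,\qquad 1\le m\le N,$$

with $\theta_0=\theta_{N+1}=0$. The $u_m$ are independent stationary complex Ornstein–Uhlenbeck processes of variance $|v_m|^2/\epsilon$ and correlation time $\epsilon\tau_m$. Here $|v_m|\propto k_m^{-\xi/2}$ and $\tau_m=1/(k_m|v_m|)$. The force is another such process, with correlation time $\epsilon\tau_0$. Put

$$\alpha=1-\xi/2,\qquad g=\lambda^\alpha>1,\qquad \gamma_m=g^m,\qquad K=\lambda\sqrt\epsilon .$$

We conjugate the even shells, measure time in units of $\epsilon\tau_0$, and rescale the scalar by a constant. The equations become

$$\dot\phi_m=a_{m-1}\phi_{m-1}-\bar a_m\phi_{m+1}-\nu_m\phi_m,\qquad a_m=K\gamma_mU_m, \tag{2.1}$$

with $\phi_0=1$, $\phi_{N+1}=0$ and $\nu_m=\epsilon\tau_0\kappa k_m^2$. The $U_m$ are independent circular Gaussian processes with covariance $e^{-\gamma_m|t|}$. We call the link between shells $m$ and $m+1$ *bond* $m$.

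The inviscid limit is $\kappa\to0$ with $\kappa k_N^2\tau_N\ge1$, so that the last shell stays in the dissipative range. Section III shows that the stationary moments $E|\phi_m|^{2n}$ have limits $C_m^{(2n)}$. We define

$$H(2n,\epsilon)=\liminf_{m\to\infty}\frac{-\ln C_m^{(2n)}}{\ln k_m}.$$

The value $\epsilon=0$ refers to white noise. Normal scaling would give $H=n\alpha$.

**Theorem 1.** *For each $n\ge1$ and all sufficiently small $\epsilon\ge0$, the sequence $k_m^{H(2n,\epsilon)}C_m^{(2n)}$ has a finite positive limit, and $H(2,\epsilon)=\alpha$. Moreover*

$$H(2n,\epsilon)=H(2n,0)-\epsilon\,\frac{\lambda^2}{\ln\lambda}\,\frac{1+g+g^2}{1+g}\,\Delta_n+o(\epsilon), \tag{2.2}$$

*where $\Delta_n$ is the white noise quantity (5.6). With $z=\lambda^{-H(4,0)}$ and $w=1/(gz)$,*

$$\Delta_2=\frac{6\,(g+4+g^{-1})\,(1-z)^2(w-1)^2}{(1+z)(1+w)(g+z)(g+w)\,W_2}>0, \tag{2.3}$$

*where $W_2$ is the positive series (C3). Hence $H(4,\epsilon)<H(4,0)$ for small $\epsilon>0$, for every $\lambda>1$ and $\xi<2$.*

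**Theorem 2.** *There is an absolute constant $C_*$ such that, for $K\ge K_0(g)$ and all $n\ge1$,*

$$\frac\alpha2\le H(2n,\epsilon)\le C_*\,\alpha\Big(1+\frac n{\ln K}\Big). \tag{2.4}$$

*Thus $\limsup_{\epsilon\to\infty}H(2n,\epsilon)\le C_*\alpha$ at every order. In contrast, $H(2n,0)\to\infty$ as $n\to\infty$.*

## III. Equations of motion of the conditional moments

Write $U_m=(u_{m,1}+iu_{m,2})/\sqrt2$. From now on $u$ denotes these real standard Gaussian variables. The notation $a\in m$ means $a=(m,1)$ or $(m,2)$, and then $\gamma_a=\gamma_m$.

Regard $\phi$ as a real vector. For $m\ge1$, bond $m$ contributes $KA_m\phi$ to (2.1), where

$$A_m=\gamma_m\sum_{a\in m}u_aX_a .$$

The two antisymmetric matrices $X_a$ send $(\phi_m,\phi_{m+1})$ to $(-\phi_{m+1},\phi_m)/\sqrt2$ and $(i\phi_{m+1},i\phi_m)/\sqrt2$ respectively, and annihilate the other shells. They act on symmetric tensors by the Leibniz rule. For $a\in0$, the same rule with $\phi_0=1$ gives a map $X_a$ that raises the order of a tensor by one.

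Let $\psi^{(p)}(u)=E[\phi^{\otimes p}\,|\,u]$, conditioned on the present values of $u$. Stationarity gives the closed equations

$$(\mathcal N-KA+\nu)\psi^{(p)}=KA_0\psi^{(p-1)},\qquad \psi^{(0)}=1. \tag{3.1}$$

Here $A=\sum_{m\ge1}A_m$, $\ \mathcal N=\sum_a\gamma_a\partial_a^*\partial_a$ with $\partial_a^*=u_a-\partial_a$, and $\nu$ is the damping. The scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$ are those of tensor-valued functions, square integrable for the Gaussian law of $u$.

Products of a Hermite polynomial and a monomial tensor form a basis. We call their finite combinations *finite vectors*. The *level* of a basis vector is the smallest label among the shells and bonds that occur in it. We use the following operators:

- $\Pi_\ell$ and $P_\ell$ project on level $\ell$ and on levels $\ge\ell$;
- $S$ lowers all labels by one;
- $\Gamma$ multiplies a basis vector by $\gamma_m$, where $m$ is its highest occupied shell.

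On the infinite chain set $I=-\sum_{m\ge1}\gamma_m\sum_{a\in m}X_a^2$ and

$$\mathcal E(\chi,\psi)=K^{-2}(\chi,\mathcal N\psi)-K^{-1}(\chi,A\psi),\qquad \|\psi\|_K^2=K^{-2}\|\mathcal N^{1/2}\psi\|^2+\|\Gamma^{1/2}\psi\|^2 .$$

Let $V_\ell$ be the space of vectors of finite norm $\|\cdot\|_K$ in the range of $P_\ell$.

**Lemma 1.** *At every order $p\ge1$,*

$$\|\Gamma^{1/2}\psi\|^2\le 2(1-g^{-1/2})^{-2}(\psi,I\psi),\qquad\psi\in V_0. \tag{3.2}$$

*The form $\mathcal E$ defines an isomorphism of $V_\ell$ onto its dual. Its norm and the norm of its inverse are bounded uniformly for $K$ in any interval $(0,K_1]$. The bound on the inverse also holds for the finite damped system, uniformly in the inviscid limit.*

The proof is in Appendix A. Since $u_a=\partial_a+\partial_a^*$, we have

$$K^{-1}|(\chi,A_0\psi^{(p-1)})|\le C\|\chi\|_K\|\psi^{(p-1)}\|_K,$$

with the convention $\|\psi^{(0)}\|_K=1$. By induction on $p$, the norms $\|\psi^{(p)}\|_K$ are bounded uniformly in $\kappa$ and in $K\le K_1$.

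Testing against finite vectors shows that every weak limit solves (3.1) with $\nu=0$. That solution is unique by the lemma, so the inviscid limit exists. The bound also gives $C_m^{(2n)}=O(g^{-m/2})$, which is the first inequality in (2.4).

We next pass from one shell to the following one. The operator $A_m$ commutes with $P_\ell$ for $m\ge\ell$, and $P_\ell A_m=0$ for $m<\ell-1$. For square integrable $j=P_1j$, define $G_Kj\in V_1$ by $\mathcal E(\chi,G_Kj)=(\chi,j)$ for all $\chi\in V_1$. Define the bounded operator

$$R_K=K^{-1}SP_2\sum_{a\in1}X_a\partial_a\,G_K .$$

On $V_2$ we have $\mathcal E(\chi,\psi)=g\,\mathcal E(S\chi,S\psi)$. Restricting $\chi$ to $V_2$ therefore gives

$$SP_2G_Kj=G_KR_Kj\qquad\text{if }P_2j=0. \tag{3.3}$$

Also $P_2R_K=0$. We may thus iterate (3.3), which yields

$$S^{\ell-1}P_\ell\,\psi^{(p)}=G_KR_K^{\ell-1}j_K,\qquad j_K=K^{-1}P_1A_0\psi^{(p-1)}. \tag{3.4}$$

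The norm $\|j_K\|$ stays bounded as $K\to0$.

The model is invariant under $\phi_m\to e^{i\vartheta_m}\phi_m$, $U_m\to e^{i(\vartheta_{m+1}-\vartheta_m)}U_m$, with $\vartheta_0=0$. We restrict $R_K$ to invariant vectors of order $p=2n$.

## IV. The white noise zero modes

An invariant tensor that does not depend on $u$ is determined by its pairings $f(\eta)$ with the monomials $\prod_m|\phi_m|^{2\eta_m}/\eta_m!$, where $\sum\eta_m=n$. These monomials are orthogonal and of equal norm as tensors, so we may use the scalar product $\sum_\eta h(\eta)f(\eta)$. We view $\eta$ as a configuration of $n$ particles.

Let $D_{ij}$ be minus the sum of the squares of the two generators joining shells $i$ and $j$. Differentiating the monomials gives

$$D_{ij}f(\eta)=2\eta_i(\eta_j+1)\,[f(\eta)-f(\eta-e_i+e_j)]+(i\leftrightarrow j). \tag{4.1}$$

Thus $-I=-\sum\gamma_mD_{m,m+1}$ generates a symmetric inclusion process, an instance of the duality of [15]. By (3.2), $G_0=I^{-1}$ is compact. Its kernel is positive because the process is irreducible. The white noise moments are $C_m^{(2n)}=n!\,f^{(n)}(ne_m)$, where

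$$f^{(n)}=G_0j_0,\qquad j_0(\eta)=2\eta_1f^{(n-1)}(\eta-e_1),\qquad f^{(0)}=1. \tag{4.2}$$

Appendix B deduces from (4.2) that $H(2n,0)\to\infty$.

Now extend the chain to all integer labels, and identify the levels with one another through $S$. The block of $I$ from level $\ell'$ to level $\ell$ has the form $g^\ell Q_{\ell'-\ell}$, and vanishes for $|\ell-\ell'|>1$. The operators $Q_{\pm1}$ are bounded and have nonpositive entries, and $Q_1=gQ_{-1}^*$.

Restrict $I$ to functions that vanish on negative levels, and let $\Sigma^{-1}$ be the level-zero block of its inverse. The operator $M=-\Sigma^{-1}Q_{-1}$ sends data on one level to the next level of their harmonic extension of finite energy. Consequently

$$\Sigma=Q_0+Q_1M,\qquad Q_{-1}+Q_0M+Q_1M^2=0 .$$

The operator $M$ is compact. Its column $\eta$ is strictly positive if the lowest occupied shell of $\eta$ holds exactly one particle, and is zero otherwise. Jentzsch's theorem [17] states that the spectral radius of a compact operator on $\ell^2$ with strictly positive entries is an algebraically simple eigenvalue, exceeds all others in modulus, and has positive left and right eigenvectors.

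Applying it to the indices of the nonzero columns gives a simple dominant eigenvalue $z_0>0$ of $M$. It has a right eigenvector $\hat f>0$ and a left eigenvector $l\ge0$. Finiteness of the energy gives $gz_0^2<1$.

The identities above give a factorisation familiar from quasi-birth-and-death chains [16]:

$$Q(z):=z^{-1}Q_{-1}+Q_0+zQ_1=(1-gzM^*)\,\Sigma\,(1-M/z).$$

Hence $\hat h=(1-gz_0M)^{-1}\Sigma^{-1}l>0$ is a left null vector of $Q(z_0)$, and

$$W:=z_0\,(\hat h,Q'(z_0)\hat f)=(l,\hat f)>0. \tag{4.3}$$

Let $f$ and $h$ have the components $z_0^\ell\hat f$ and $(gz_0)^{-\ell}\hat h$ on level $\ell$. Since $Q(z)^*=Q(1/(gz))$, both are zero modes: $If=Ih=0$. Each has finite energy on every level.

Finally, on the half-line put $R_0=-SP_2D_{12}G_0E$, where $E$ averages over $u$. Its range consists of $u$-independent vectors of level one. On these vectors, $\iota=\Pi_1G_0$ is symmetric and injective, and the argument for (3.3) gives $\iota R_0=M\iota$.

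Every nonzero eigenvalue of the compact operator $R_0$ is therefore an eigenvalue of $M$ of at least the same algebraic multiplicity. Also $\iota l$ is a left eigenvector of the restriction of $R_0$ to these vectors, with eigenvalue $z_0$. Thus $z_0$ is the simple dominant eigenvalue of $R_0$. Since $\iota j_0>0$, the sequence $z_0^{-m}C_m^{(2n)}$ has a positive limit, and $z_0=\lambda^{-H(2n,0)}$.

## V. Perturbative analysis

### A. Persistence of the power law

For a $u$-independent tensor $F$, put $BF=\sum_au_aX_aF$, the sum running over the advecting bonds. Then

$$\mathcal NBF=AF,\qquad ABF=-IF+\mathcal NF_2,$$

where $F_2$ has Hermite degree two:

$$F_2=\frac12\sum_{a,b}(u_au_b-\delta_{ab})\,\frac{\gamma_bX_bX_a+\gamma_aX_aX_b}{\gamma_a+\gamma_b}\,F .$$

Wick's rule and the identity

$$|\gamma x+\gamma'y|^2=(\gamma+\gamma')(\gamma|x|^2+\gamma'|y|^2)-\gamma\gamma'|x-y|^2$$

give

$$(F_2,\mathcal NF_2)=\sum_{a,b}\gamma_b\|X_bX_aF\|^2-\frac12\sum_{a,b}\frac{\gamma_a\gamma_b}{\gamma_a+\gamma_b}\big\|[X_a,X_b]F\big\|^2\le C\|\Gamma^{1/2}F\|^2. \tag{5.1}$$

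Take $F=G_0Ej$. Then

$$\mathcal E(\chi,F+KBF)-(\chi,j)=-(\chi,\mathcal NF_2)-(\chi-E\chi,j).$$

The right side is at most $C\|\mathcal N^{1/2}\chi\|\,\|j\|\le CK\|\chi\|_K\|j\|$ in modulus. Lemma 1 yields

$$\|G_Kj-(1+KB)G_0Ej\|_K\le CK\|j\|,\qquad\text{and so}\qquad\|R_K-R_0\|\le CK. \tag{5.2}$$

For small $K$, then, $R_K$ has a real, simple, dominant eigenvalue $z_K\to z_0$. Its spectral projection converges in norm to that of $R_0$.

We must check that the forcing excites this eigenvector. All nonconstant Hermite coefficients of the $\psi^{(p)}$ are $O(K)$. Testing (3.1) against $u_a$ with $a\in0$ therefore gives, component by component,

$$K^{-1}E\partial_a\psi^{(2n-1)}=X_aE\psi^{(2n-2)}+O(K).$$

The operator $\sum_{a\in0}X_a^2$ produces the source in (4.2). By induction on $n$, using (3.4) and (5.2), $Ej_K$ converges weakly to $j_0$. The leading coefficient in (3.4) thus converges to its positive white noise value. This proves the power law, with $z_K=\lambda^{-H(2n,\epsilon)}$.

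For $n=1$, bond 1 conserves $|\phi_1|^2+|\phi_2|^2$. Testing the equation for $G_Kj$ against $|\phi_1|^2$ then gives $(|\phi_1|^2,j)=g\,(|\phi_1|^2,R_Kj)$. So $1/g$ lies in the spectrum of $R_K$ for every $K$. Here $M$ is a number, so $R_0$ has only one nonzero eigenvalue. Hence $z_K=1/g$ for small $K$, that is, $H(2,\epsilon)=\alpha$.

### B. The first order correction

Choose dominant eigenvectors $v_K\to v_0$ of $R_K$, with $G_0v_0=P_1f$. By (3.3), $G_Kv_K$ extends to a solution $\Psi$ of $(\mathcal N-KA)\Psi=0$ on the two-sided chain, with $S\Psi=z_K\Psi$.

By (5.2), its part $\Psi_2$ of Hermite degree two satisfies $\|\mathcal N^{1/2}\Pi_\ell\Psi_2\|=O(K^2)$ on each level. For a finite vector $\chi$ of degree two, (5.2) also gives

$$K^{-2}(\chi,\mathcal N\Psi)=-K^{-1}(A\chi,\Psi)\longrightarrow-(A\chi,Bf)=(\chi,\mathcal Nf_2).$$

So $K^{-2}\mathcal N^{1/2}\Psi_2$ converges weakly to $\mathcal N^{1/2}f_2$ on each level.

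If $F$ and $F'$ are eigenvectors of $S$ with reciprocal eigenvalues, then $[F,F']=(\Pi_\ell F,\Pi_\ell F')$ does not depend on $\ell$. Our operators are homogeneous under $S$ and change the level by a bounded amount. They can therefore be moved across this bracket as adjoints.

Let $h^K$ have the components $(gz_K)^{-\ell}\hat h$. Pairing the equation for $\Psi$ with $(1-KB)h^K$ gives the exact relation

$$(\hat h,Q(z_K)\,\Pi_0E\Psi)=[\mathcal Nh^K_2,\Psi_2].$$

On the left we may subtract $Q(z_0)$, since $\hat h$ is its left null vector. By (4.3) and the convergence just shown,

$$W\ln(z_K/z_0)=K^2\,[h_2,\mathcal Nf_2]+o(K^2). \tag{5.3}$$

By (5.1), $[h_2,\mathcal Nf_2]=[h,\mathcal Of]$, where

$$\mathcal O=-\sum_aX_aIX_a+\frac12\sum_{a,b}\frac{\gamma_a\gamma_b}{\gamma_a+\gamma_b}[X_a,X_b]^2 .$$

Direct multiplication of the matrices $X_a$ gives the following relations.

- For distinct $a,b$ on one bond, $[X_a,[X_a,X_b]]=-2X_b$. The commutator $[X_a,X_b]$ is a phase rotation and annihilates invariant tensors.
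- For $a,b$ on adjacent bonds, $[X_a,[X_a,X_b]]=-\tfrac12X_b$. Moreover $\sum_{a\in m,\,b\in m+1}[X_a,X_b]^2=-D_{m,m+2}$.
- All other pairs commute.

In particular $\sum_a[X_a,[X_a,X_b]]=-4X_b$. With braces denoting anticommutators, we also have

$$-XIX=\tfrac12[X,[X,I]]-\tfrac12\{X^2,I\},\qquad \tfrac12[X,[X,Y^2]]=[X,Y]^2+\tfrac12\{Y,[X,[X,Y]]\}.$$

Put $D=\sum_mD_{m,m+1}$ and

$$I'=\sum_m\gamma_mD_{m,m+2}. \tag{5.4}$$

On invariant tensors we obtain

$$\mathcal O=\Big(1+g-\frac g{1+g}\Big)I'-4I+\tfrac12\{D,I\}. \tag{5.5}$$

The last two terms vanish between the zero modes $h$ and $f$. Equation (5.3) now gives (2.2), with

$$\Delta_n=[h,I'f]/W. \tag{5.6}$$

To first order, the correlation thus replaces $I$ by $I-K^2\frac{1+g+g^2}{1+g}I'$, where $I'$ is the white noise operator for second neighbours. Appendix C evaluates (5.6) for $n=2$ and completes the proof of Theorem 1.

The sign agrees with the prediction of [13]. The denominator $1+g$ comes from the joint relaxation of two adjacent velocities. It does not occur in the first order operators of [13], so the magnitudes need not agree.

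## VI. Long correlation times

We construct velocity histories that carry a fixed fraction of the amplitude across a number of shells of order $\ln K$. Each such transfer costs a power of $K$ in probability, so the cost per shell stays bounded as $K\to\infty$.

In this section and in Appendix D, $C$ and $c$ are absolute constants. We fix a small absolute $\delta>0$ and then take $K\ge K_0(g)$. The diffusivity tends to zero after all other parameters have been fixed.

### A. The backward problem

Let $Y$ solve (2.1) without forcing, starting from $Y(0)=e_m$. Its propagator is a contraction. The processes $U(t)$ and $-U(-t)$ have the same law. By Duhamel's formula, the stationary $\phi_m$ is therefore distributed as a circular Gaussian variable with the random variance

$$K^2\int_0^\infty\!\!\int_0^\infty e^{-|t-t'|}\,\bar Y_1(t)Y_1(t')\,dt\,dt'=2K^2\|Y_1\|^2_{H^{-1}(\mathbb R)}, \tag{6.1}$$

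where $Y_1=0$ for $t<0$. We need histories in which $Y$ reaches the first shell.

### B. Traps and pulses

Let $L$ be the largest odd integer with $G:=g^L\le K^{1/125}$, and put $\rho=G^{-30}$. Fix $J\ge1$ and define

$$s_k=1+kL,\qquad t_k=\rho^2/\gamma_{s_k},\qquad T_k=\delta^5Gt_k\qquad(0\le k\le J).$$

Set $T_{J+1}=T_{J+2}=0$ and $T_{-1}=T_0$. We take $m=s_J$. The shells $s_k$ will act as traps. *Stage* $k$ is the time interval $[T_{k+1},T_k]$, so the stages occur in the order $J,\dots,0$.

*Segment* $k$ consists of the $L$ bonds between $s_k$ and $s_k+L$. Relabel them $i=1,\dots,L$, and let

$$r_i(t)=\rho\, g^{(i-1)/2}(1+t/t_k)^{1/2}.$$

In each segment $k\le J$ we require the following for $0\le t\le T_{k-1}$.

(a) For $i=1$, $i=L$ and $i=4,6,\dots,14$: $\ |U_i(t)/r_i(t)-1|\le1/100$.

(b) For $i=3,5,\dots,15$: $\ |U_i(t)/\sigma_k-1|\le1/100$.

(c) For the remaining bonds: $|U_i(t)-U_i(0)|\le G^{-3}$. In addition, the product of $|U_i(0)|^{(-1)^{i+1}}$ over the remaining bonds in any interval of labels lies in $[1/G,G]$.

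Let $Z_k$ be the product in (c) for the whole segment. The constant $\sigma_k>0$ is defined by $Kg^{L-25}Z_k\sigma_k^7=\delta\rho^2$. For large $K$ this gives

$$G^3\le\sigma_k/\rho\le G^4. \tag{6.2}$$

The effective coupling across the segment is $b_k=\prod_{i\text{ odd}}a_i\big/\prod_{i\text{ even}}\bar a_i$. Two bonds of type (a) are in the numerator and six in the denominator. Conditions (a)–(c) therefore imply

$$b_k(t)=e^{i\vartheta_k}\,\frac\delta{t_k}\,\frac{1+\zeta_k(t)}{(1+t/t_k)^2},\qquad|\zeta_k|\le\frac15, \tag{6.3}$$

with a constant phase $\vartheta_k$. This is a pulse of area about $\delta$. We set $b_{-1}=0$.

For $k<J$, let $Y^{(k)}$ be the unforced solution that starts from $e_{s_{k+1}}$ at time $T_{k+1}$. Let $Y^{(J)}=Y$.

**Lemma 2.** *With probability at least $G^{-CJ}$, conditions (a)–(c) hold in all segments and the following holds in every stage $k$. For $y=Y^{(k)}$, for $k'\in\{k,k+1\}$ with $k'\le J$, and for all $t$ in the stage,*

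$$y_{s_{k'}}(t)-y_{s_{k'}}(T_{k+1})=\int_{T_{k+1}}^t\big(b_{k'-1}\,y_{s_{k'}-L}-\bar b_{k'}\,y_{s_{k'}+L}\big)\,dt'+O(1/G). \tag{6.4}$$

The proof is in Appendix D. We work on this event.

In stage $J$, (6.3) and (6.4) give $|Y_{s_J}(T_J)|\ge1/2$. Over a stage $k<J$ we have

$$\int|b_{k+1}|=O(\delta^{-4}/G),\qquad\int|b_{k-1}|\le2\delta^6,\qquad\frac{3\delta}4\le\Big|\int b_k\Big|\le\int|b_k|\le\frac{6\delta}5 .$$

Before time $2T_{k+1}$, the integral of $|b_k|$ is at most $3\delta^6$. Equation (6.4) first gives $|Y^{(k)}_{s_{k+1}}-1|\le2\delta$ throughout the stage, and then

$$|Y^{(k)}_{s_k}(T_k)|\ge\delta/2,\qquad|Y^{(k)}_{s_{k+1}}(t)-1|\le4\delta^6\quad(t\le2T_{k+1}). \tag{6.5}$$

### C. Removing interference

The amplitudes in (6.5) cannot simply be multiplied, because other components of $Y$ might cancel them. We remove those components by comparing two histories.

Let $\Phi(t)$ be the propagator from time $T_{k+1}$, and let $P$ project on shell $s_{k+1}$. Let $\Phi'(t)$ be the propagator obtained by adding $i\pi P/T_{k+1}$ to the generator during $[T_{k+1},2T_{k+1}]$.

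Since $\Phi$ is a contraction, (6.5) shows that $\Phi P-P$ and $P\Phi-P$ are $O(\delta^3)$ during that interval. There, $\Phi(t)\exp[i\pi P(t/T_{k+1}-1)]$ solves the modified equation up to a term of norm $\pi\|[\Phi,P]\|/T_{k+1}$. Duhamel's formula gives, in operator norm,

$$F_k:=\tfrac12\,[\Phi(T_k)-\Phi'(T_k)]=\Phi(T_k)P+O(\delta^3).$$

Suppose a vector $y$ satisfies $|y_{s_{k+1}}|\ge\delta\|y\|/8$. For small $\delta$ it follows that

$$|(F_ky)_{s_k}|\ge\frac\delta4|y_{s_{k+1}}|,\qquad\|F_ky\|\le2|y_{s_{k+1}}| .$$

The hypothesis is thus reproduced at the next trap. By induction,

$$|(F_0\cdots F_{J-1}Y(T_J))_1|\ge\varrho:=\tfrac12(\delta/4)^J .$$

The product is a signed average of $2^J$ evolutions. At least one of them has a first component of modulus $\ge\varrho$ at time $T_0$. Hence one fixed choice of modified stages achieves this with probability at least $2^{-J}G^{-CJ}$.

Each modification can be absorbed into the velocity. Removing the accumulated phase from $Y_{s_{k+1}}$ rotates the two adjacent $U$'s in opposite senses, at angular speed $\pi/T_{k+1}$. It leaves $Y_1$ unchanged. Both of these bonds are of type (a).

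Let $\Omega$ be the event that $|Y_1(T_0)|\ge\varrho$ and that $|U_i|\le2r_i$ for all bonds and times in (a). Under the law of the rotated velocities, $\Omega$ has probability at least $2^{-J}G^{-CJ}$.

By Girsanov's theorem, that law has density $\exp(\mathcal M-\langle\mathcal M\rangle/2)$ for a martingale $\mathcal M$. Each rotated bond contributes $\int(\pi/T_{k+1})^2|U|^2\gamma^{-1}dt$ to $\langle\mathcal M\rangle$, and on $\Omega$ this is at most $C\delta^{-5}$. The Cauchy–Schwarz inequality and $Ee^{2\mathcal M-2\langle\mathcal M\rangle}\le1$ give

$$\operatorname{Prob}(\Omega)\ge(2^{-J}G^{-CJ})^2\,e^{-CJ\delta^{-5}}\ge G^{-C'J},$$

where $C'$ is absolute.

On $\Omega$ we have $|\dot Y_1|\le2Kg$ up to time $T_0$. Test $Y_1$ against a tent function of width $\varrho/(4Kg)<T_0$ that ends at $T_0$. This bounds the variance (6.1) below by $\varrho^5$ times a constant independent of $J$ and $\kappa$. Therefore

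$$-\ln C_{s_J}^{(2n)}\le J\,[\,C'\ln G+5n\ln(4/\delta)\,]+O(1)\qquad(J\to\infty).$$

Since $\ln k_{s_J}=J\alpha^{-1}\ln G+O(1)$ and $\ln G\ge(\ln K)/126$, we obtain the upper bound in (2.4). With Appendix B, this proves Theorem 2.

## VII. Conclusion

The exponents of the model of [13] depend on the correlation time, for all $\lambda>1$ and $\xi<2$. A short correlation leaves $H(2)$ unchanged and strictly lowers $H(4)$. A long correlation lowers every sufficiently high exponent, and

$$\lim_{n\to\infty}\ \limsup_{\epsilon\to\infty}\frac{H(2n,\epsilon)}{H(2n,0)}=0 .$$

We have not determined the sign of $\Delta_n$ for $n\ge3$, nor proved monotonicity in $\epsilon$. Theorem 2 confines all limit points as $\epsilon\to\infty$ to $[\alpha/2,C_*\alpha]$, but does not prove convergence. Our constant $C_*$ is large, and we have not tried to optimise it.

## Appendix A: The uniform estimate

It suffices to prove the inequalities for finite vectors.

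Let $\psi_m$ be the part of $\psi$ whose highest occupied shell is $m$. The $X_a$ with $a\in m$ generate an action of $SU(2)$ that preserves the space of vectors $\psi_m+\psi_{m+1}$. On spin $j$ and weight $\mu$, the operator $D_{m,m+1}$ equals $2[j(j+1)-\mu^2]$. This is at least $1$ unless $j=0$.

A vector $v$ of spin zero is invariant under $(\phi_m,\phi_{m+1})\to(-\phi_{m+1},\phi_m)$, so $\|v_m\|\le\|v_{m+1}\|$. Hence

$$\|\psi_m\|\le\|\psi_{m+1}\|+\sqrt2\,\|D_{m,m+1}^{1/2}\psi\| .$$

Taking the $\ell^2$ norm with weights $\gamma_m$ gives (3.2). In the finite system there is an extra term $C\gamma_N\|\psi_N\|^2$. It is at most $CK^{-2}(\psi,\nu\psi)$, because $\kappa k_N^2\tau_N\ge1$.

From here on, constants may depend on $p$, $\lambda$, $\xi$ and $K_1$. We have $\sum\gamma_a\|X_a\psi\|^2\le C\|\Gamma^{1/2}\psi\|^2$. Together with $u_a=\partial_a+\partial_a^*$, this shows that $\mathcal E$ is bounded.

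For the lower bound we modify the test function, in the spirit of hypocoercivity [14]. Let $\beta_a$ act on functions of $u_a$ by $1\mapsto u_a$ and $u_a\mapsto-1$, and annihilate the higher Hermite polynomials. Put $B=\sum\beta_aX_a$, summed over the advecting bonds. This extends the operator of Section V.

The operator $B$ is symmetric. In each tensor index it is tridiagonal with bounded entries, so it is bounded, also with the weights $\Gamma$ and $\nu$. Put

$$x=K^{-1}\|\mathcal N^{1/2}\psi\|,\qquad y=\|\Gamma^{1/2}\psi\| .$$

Since $[\partial_a,B]=[\partial_a,\beta_a]X_a$ and $[\partial_a,\beta_a]$ is bounded, $\|\mathcal N^{1/2}B\psi\|\le C(Kx+y)$. In particular $\|KB\psi\|_K\le C\|\psi\|_K$. Next,

$$[B,A]=\sum_a\gamma_a[\beta_a,u_a]X_a^2+\sum_{a\ne b}\gamma_b\,\beta_au_b\,[X_a,X_b].$$

The operator $[\beta_a,u_a]+2$ is bounded, and its matrix element between constants vanishes. Each of its contributions therefore carries a factor $\|\partial_a\psi\|$. The second sum involves only equal or adjacent bonds, and $u_b$ supplies a factor $\|\partial_b\psi\|$. By the Cauchy–Schwarz inequality,

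$$(B\psi,A\psi)=\tfrac12(\psi,[B,A]\psi)\ge(\psi,I\psi)-CKxy .$$

For a small constant $b>0$, (3.2) now gives

$$\mathcal E(\psi-bKB\psi,\psi)\ge x^2+b\,(cy^2-Cxy-Cx^2)\ge c'\|\psi\|_K^2 .$$

The transposed form is obtained by $K\to-K$ and obeys the same bound. Hence $\mathcal E$ is an isomorphism.

In the finite system, the damping adds at least $\frac12K^{-2}(\psi,\nu\psi)$ when $b$ is small. This absorbs the extra term at shell $N$. ∎

## Appendix B: Growth of the white noise exponents

We first show that, on $n$ particles,

$$\sum_{\eta,m}\gamma_m\frac{\eta_m}nF(\eta)^2\le o_n\,(F,IF),\qquad\text{with }o_n\to0. \tag{B1}$$

Fix integers $J,d\ge1$ and a number $\delta>0$. The shells at distance $\ge J$ below the highest occupied one contribute at most $g^{-J}\|\Gamma^{1/2}F\|^2$. The shells with $\eta_m<\delta n$ contribute at most $C\delta\|\Gamma^{1/2}F\|^2$.

If any other shell is present, a telescoping product shows that some shell $i$ among the top $J$ satisfies

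$$\eta_i+1\ge R\,(\eta_{i+1}+1),\qquad R=(\delta n)^{1/J}.$$

Fix $\eta_i+\eta_{i+1}$ and all other occupations. On this fibre, the inequality selects at most a fraction $1/R$ of the points.

By (4.1), the eigenvectors of $D_{i,i+1}$ on the fibre are polynomials in $\eta_i$ of degrees $d'=0,1,\dots$, with eigenvalues $2d'(d'+1)$. For polynomials of degree $\le d$, the maximum of the square is at most $C_d$ times its mean, uniformly in the length of the fibre. The sum of $F^2$ over the selected points is therefore at most $2C_dR^{-1}\|F\|^2+d^{-2}(F,D_{i,i+1}F)$, both terms being computed on the fibre.

Summing and using (3.2), we may take

$$o_n\le C\,[\,g^{-J}+\delta+g^J(C_d/R+d^{-2})\,].$$

Let $n\to\infty$, then $d\to\infty$, then $\delta\to0$ and $J\to\infty$. This proves (B1).

We now use an Agmon weight. Fix $a>0$, take $n\ge a$, and let $\omega=\exp[(a/n)\min(\sum m\eta_m,\Lambda)]$. For $F=f^{(n')}$ with $n'\le n$,

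$$(\omega F,I\omega F)=(\omega F,\omega j_0)+\sum_{\{\eta,\eta'\}}|I_{\eta\eta'}|\,(\omega(\eta)-\omega(\eta'))^2F(\eta)F(\eta').$$

The total jump rate from $\eta$ is at most $4n'\sum\gamma_m\eta_m$. By (B1), the last sum is at most $Ca^2(n'/n)^2o_{n'}(\omega F,I\omega F)$. For large $n$ this coefficient is below $1/2$ for all $n'\le n$.

By (3.2), (4.2) and induction on $n'$, the norm $\|\omega f^{(n)}\|$ is bounded uniformly in $\Lambda$. Thus $C_m^{(2n)}=O(e^{-am})$ for all large $n$. Since $a$ was arbitrary, $H(2n,0)\to\infty$. ∎

## Appendix C: The fourth order exponent to first order

Write $z=z_0$, $q=1/g$ and $w=q/z$. In this appendix only, put

$$r=1+q,\qquad s=z+w,\qquad t=g+q,\qquad\sigma=s-r=(1-z)(w-1),$$

$$p_1=(1+z)(1+w),\qquad p_2=(g+z)(g+w),\qquad F=gr^3-2s .$$

Label configurations by the two positions, so that $f$ and $h$ become symmetric functions on $\mathbb Z^2$. Write $f(x,x+d)=z^x\mu_d$ and $h(x,x+d)=w^x\tilde\mu_d$, with $\mu_0=\tilde\mu_0=1$. A tilde denotes the exchange of $(f,z)$ with $(h,w)$.

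Let

$$\Lambda\varphi(x)=\gamma_x[\varphi(x+1)-\varphi(x)]+\gamma_{x-1}[\varphi(x-1)-\varphi(x)].$$

The equation $If=0$ reads $(\Lambda_x+\Lambda_y)f=-V$. Here $V(x,x+1)=V(x+1,x)=(gz)^xv$ with $v=1+z-2\mu_1$, and $V$ vanishes elsewhere. The equations at distances $0$ and $1$ give

$$\mu_1=\frac r{1+w},\qquad v=\frac\sigma{1+w},\qquad\mu_2=\frac F{(1+w)(g+w)} .$$

The others are

$$(g^d+w)\mu_{d+1}+(g^{d-1}+z)\mu_{d-1}=r(g^d+1)\mu_d\qquad(d\ge2). \tag{C1}$$

Both $\sum g^d\mu_d^2$ and $\sum g^d\tilde\mu_d^2$ are finite, so all sums below converge absolutely. If $w=1$, these equations would force $\tilde\mu_d\equiv1$, which is impossible. Since also $z<1$, we have $\sigma\ne0$.

Put $c(y)=f(0,y)-f(1,y)$. Then $f(0,y)-f(2,y)=c(y)+zc(y-1)$. By (4.1), counting one bond per period,

$$\tfrac12[h,I'f]=\sum_y(1+\delta_{y0}+\delta_{y2})\,[c(y)+zc(y-1)]\,[\tilde c(y)+w\tilde c(y-1)]. \tag{C2}$$

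We evaluate three contributions.

*Products at equal arguments.* The relation $[h,If]=0$ reads $\sum(1+\delta_{y0}+\delta_{y1})c\tilde c=0$. Since $c(0)\tilde c(0)=-q\sigma/p_1$ and $c(1)\tilde c(1)=-\sigma/p_1$, we get $\sum c\tilde c=r\sigma/p_1$. The contribution to (C2) is $r^2\sigma/p_1$.

*Cross products.* The shift $T\varphi(x)=\varphi(x+1)$ satisfies $T\Lambda-\Lambda T=(1-q)T\Lambda$. Apply the commutator of $T_x+T_y$ with $\Lambda_x+\Lambda_y$ to $f$, multiply by $h$, and sum over $\mathbb Z^2$ modulo diagonal translations. Evaluating the result once through $V,\tilde V$ and once by summation by parts gives

$$\tilde v\,(z+\mu_2)-v\,(1+\tilde\mu_2/w)=-\frac{1-q}w\sum_yc(y-1)\tilde c(y).$$

We add the exchanged identity. The cross products then contribute

$$\frac q{1-q}\Big[v(1-w)\Big(1+\frac{\tilde\mu_2}w\Big)+\tilde v(1-z)\Big(1+\frac{\mu_2}z\Big)\Big]=\frac\sigma{p_1}\Big[2q+\frac{F(grs-2)}{p_2}\Big].$$

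*The two Kronecker terms.* We have

$$1-\mu_2=\frac{(1-z)[w^2+(t+3)w-2]}{(1+w)(g+w)},\qquad\mu_2-z^2=\frac{(1-z)[gz+t+3-2w]}{(1+w)(g+w)} .$$

Hence $(1-\mu_2)(1-\tilde\mu_2)+(\mu_2-z^2)(\tilde\mu_2-w^2)=-\sigma Y/(p_1p_2)$, where

$$Y=-2(1+g)s^2+(t+3)(t-4)s+r\,[(t+3)^2+t+7].$$

To add the three contributions, use

$$(r^2+2q)p_2=(t+4)[s+r(t-1)],$$

$$F(grs-2)=-2(1+g)s^2+[(t+2)^2+4]s-2r(t+2).$$

The sum of these two expressions, minus $Y$, is $6(t+4)(s-r)$. Therefore

$$\tfrac12[h,I'f]=\frac{6(t+4)\,\sigma^2}{p_1p_2}>0 .$$

It remains to write out $W=(\Pi_0h,I\Pi_1f)-(\Pi_1h,I\Pi_0f)$. By (4.1),

$$W/2=\sum_{d\ge0}(1+\delta_{d0})(w\tilde\mu_d\mu_{d+1}-z\tilde\mu_{d+1}\mu_d).$$

Induction with (C1) gives $(g^d+z)\tilde\mu_{d+1}\mu_d=(g^d+w)\mu_{d+1}\tilde\mu_d$ for $d\ge1$. Thus

$$W_2:=\frac W2=(w-z)\Big[\frac{2r}{p_1}+\sum_{d\ge1}\frac{g^d}{g^d+z}\,\tilde\mu_d\,\mu_{d+1}\Big]. \tag{C3}$$

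This is positive because $gz^2<1$. Equation (2.3) follows. ∎

## Appendix D: The effective equation for the traps

*Probability of (a)–(c).* The variables $\ln|U_i(0)|$ are independent and identically distributed, with finite variance. By Kolmogorov's maximal inequality, the product condition in (c) has probability tending to one as $L\to\infty$.

Given these initial values, require the other fifteen to lie within relative distance $10^{-3}$ of their targets. Each requirement has probability at least $c\rho^2$.

For a bond of rate $\gamma$, write $U(t)=e^{-\gamma t}[U(0)+m(t)]$, where $m$ is a Gaussian martingale with independent increments. On the relevant time range, $\gamma t\le G^3\rho^2$. In segment $k$, cut this range at $T_{k+2}$, $T_{k+1}$ and $T_k$.

For bonds of types (b) and (c), require the increments of $m$ within each piece to stay below $\rho G^2$. These requirements hold jointly with probability tending to one. By (6.2) they imply (b) and (c).

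For bonds of type (a), cut also at the times $(2^j-1)t_k$. On each resulting interval $[t',t'']$ require

$$|m(t)-m(t')-r_i(t)+r_i(t')|\le c\,r_i(t').$$

By Brownian scaling and the Cameron–Martin theorem, each such event has probability at least a positive absolute constant. The errors add geometrically, so (a) follows if $c$ is small. There are $O(\ln G)$ intervals. The requirements on one segment in one piece therefore have probability at least $G^{-C}$, independently of the past.

*Test vectors.* Let $\mathsf A(t)$ be the anti-Hermitian advection matrix of (2.1). Define $\chi^k$ on the shells $s_k+2j\ge1$ with $|2j|<L$ by

$$\chi^k_{s_k}=1,\qquad a_{x-1}\chi^k_{x-1}=\bar a_x\chi^k_{x+1},$$

the second relation holding at each shell $x$ between two of them. Set $\chi^k=0$ elsewhere. Then, exactly,

$$\mathsf A\chi^k=b_k\,e_{s_k+L}-\bar b_{k-1}\,e_{s_k-L}. \tag{D1}$$

Under (a)–(c), each component of $\chi^k$ other than the central one is bounded by the product of the following factors:

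- the velocity on the bond next to $s_k$, at most $2\rho G^{3/2}$;
- at most six ratios of a type (b) velocity to a type (a) velocity, each at most $2G^4$;
- one product from (c), at most $2G$;
- ratios of rates, together at most $G^{1/2}$.

These components are therefore at most $C\rho G^{27}=CG^{-3}$.

Each component is holomorphic or antiholomorphic in each $U_i$. Itô's formula thus has no second order term. The drift of $\chi^k$, integrated over a stage, is $o(1/G)$.

Every bond involved satisfies $\int\gamma|U|^{-2}dt\le C\ln G$. For adapted $y$ with $\|y\|\le1$, the martingale part of $\int\sum_xy_x\,d\bar\chi^k_x$ consequently has quadratic variation at most $CL^3G^{-6}\ln G\le G^{-5}$. Here it is stopped at the first violation of a requirement. By the exponential martingale inequality, its supremum exceeds $1/G$ with probability at most $e^{-G}$.

Outside this exceptional event, we differentiate $\sum_x\bar\chi^{k'}_xy_x$ and use (D1) to obtain (6.4). The damping contributes less than $1/G$ once $\kappa$ is small.

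*Combining the stages.* First reveal all initial values and, for each $k\le J$, the noise of segment $k$ up to time $T_{k+2}$. The requirements on these data have probability at least $G^{-CJ}$.

Then reveal the rest of the noise stage by stage. The new requirements in stage $k$ concern only segments $k-1$, $k$ and $k+1$. Their noise in that stage is independent of everything revealed so far, and it alone drives the martingales for $\chi^k$ and $\chi^{k+1}$.

Given success so far, the stage therefore succeeds with probability at least $G^{-C}-2e^{-G}\ge G^{-C-1}$. Multiplying over the stages proves Lemma 2. ∎
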